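\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title[Traces of regular Dirichlet subspaces]{A short proof of the trace
theorem for regular Dirichlet subspaces of one-dimensional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regular Dirichlet subspaces of one-dimensional Brownian motion are indexed
by measure-dense sets $G$. Suppose that $G$ is open and that $F=G^c$ has
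positive measure. Li and Ying proved that the trace of the subspace on $F$ is a
proper regular Dirichlet subspace of the trace of Brownian motion, which keeps
the jump part and loses the local part. We derive this theorem from one
computation that applies to both forms at once. The only facts used about the
subspace are that it contains $C_c^\infty(G)$ and that its members have
derivative zero a.e.\ on $F$. We also recover the description of the orthogonal
complement and of its darning transform.
\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

Two regular Dirichlet forms may be given by the same energy integral and yet
have different domains, and then they describe different Markov processes. For
Brownian motion on the line, the possible smaller domains were found by Fang,
Fukushima and Ying \cite{FFY} and by Fang, He and Ying \cite{FHY}. Li and Ying
\cite[Theorem~2.1]{LY17} made the difference visible by taking traces on a
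Cantor-like set $F$. The trace of Brownian motion has a local part and a jump
part, and the trace of the smaller form has the same jump part and nothing else.
The purpose of this note is to give a short proof of their theorem.

The proof in \cite{LY17} first identifies the parts of the two forms on $F^c$,
together with their extended spaces, and deduces that one trace is a subspace of
the other. It then invokes a comparison theorem for the jumping and killing
measures of subspaces \cite{LY15} and the general trace formula of Chen,
Fukushima and Ying \cite{CFY}. Finally it computes two energy measures and
obtains the Feller measure as a limit involving Laplace transforms of Brownian
exit times. A later route goes through quasidiffusions. The form of a
time-changed Brownian motion on a general closed set is given by Li \cite{Li}.
Li and Ying \cite[Theorem~3.2 and Corollary~4.1]{LY23} classify its regular
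subspaces by scale functions and identify them with traces of subspaces of
Brownian motion.

We use none of these results. Testing a harmonic extension against smooth
functions supported in a gap of $F$ shows that it is affine on that gap, and
this step is the same for the two forms. Both traces are therefore given by one
formula, and the subspace relation follows from the formula instead of being
needed for it. In particular, we need not determine the part form, the hitting
distributions or the boundary conditions at $\pm\infty$ of the smaller form.

The affine shape of the Brownian harmonic extension is classical, and it appears
in \cite{LY17} as an input to the Feller measure. Computing a trace as the
energy of an explicit extension is also standard; see \cite{BBST,BM} and, for
the Brownian trace, \cite{Li}. We claim neither idea. Our contribution is the
observation that the two easy inclusions in Lemma~\ref{LEM} let this one
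computation prove the whole theorem.

We follow the terminology of \cite{CF,FOT} and the notation of \cite{LY17}. Of
two regular Dirichlet forms on the same $L^2$-space, the first is a
\emph{regular Dirichlet subspace} of the second if it is a restriction of the
second. It is \emph{proper} if the domains differ. Let $m$ be Lebesgue measure.
The form of Brownian motion is
\[
  \cE(u,v)=\frac12\int_\R u'v'\,dx,\qquad \cF=H^1(\R),
\]
and its extended space $\cF_\e$ consists of the locally absolutely continuous
$u$ with $u'\in L^2(\R)$. A Borel set $G$ is \emph{measure-dense} if it meets
every nonempty open interval in positive measure. For such a set put $F:=G^c$,
$s(x):=\int_0^x1_G\,dy$ and
\begin{align*}
  \cF^{(s)}&:=\{u\in L^2(\R):\ u\ll s,\ du/ds\in L^2(ds)\},\\
  \cE^{(s)}(u,v)&:=\frac12\int_\R\frac{du}{ds}\frac{dv}{ds}\,ds .
\end{align*}
This is a regular Dirichlet form on $L^2(\R)$ by \cite{FFY,FHY}, and we write
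$\cF^{(s)}_\e$ for its extended space. The standing hypothesis is that of
\cite{LY17}:
\begin{itemize}
\item[\textbf{(H)}] the measure-dense set $G$ is open, and $m(F)>0$.
\end{itemize}
The components $I_n=(a_n,b_n)$ of $G$ are called \emph{gaps}, and
$d_n:=b_n-a_n$. All sums over $n$ run over the bounded gaps.

The note is organized as follows. In \S\ref{TR} we prove the trace theorem,
Theorem~\ref{MAIN}. In \S\ref{OC}, which is not needed for that proof, we
recover the accompanying results of \cite{LY17} on the orthogonal complement.

\section{The traces of the two forms}\label{TR}

The following lemma contains all that we need to know about the smaller form.
Its second inclusion is the easy half of \cite[Lemmas~2.1 and~3.1]{LY17}.

\begin{lemma}\label{LEM}
We have
\[
  C_c^\infty(G)\subset\cF^{(s)}_\e\subset
  \{u\in\cF_\e:\ u'=0\text{ a.e.\ on }F\},
\]
and $\cE^{(s)}=\cE$ on $\cF^{(s)}_\e$.
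\end{lemma}

\begin{proof}
Recall that $ds=1_G\,dx$. If $w\in C_c^\infty(G)$, then $w'\,dx=w'\,ds$, so
$w\in\cF^{(s)}$. If $u\in\cF^{(s)}$, then $u$ is locally absolutely continuous
with $u'=(du/ds)1_G$, which gives the remaining assertions for $u$. A general
$u\in\cF^{(s)}_\e$ is by definition the a.e.\ limit of an $\cE^{(s)}$-Cauchy
sequence $u_k\in\cF^{(s)}$, and its energy is the limit of their energies. The
$u_k'$ converge in $L^2(\R)$ to some $g$ that vanishes a.e.\ on $F$. Hence $u$
is a.e.\ equal to a primitive of $g$, and $\cE^{(s)}(u,u)=\frac12\int g^2\,dx$.
\end{proof}

We next recall what a trace is. Let $(\cA,\cD)$ stand for either $(\cE,\cF)$ or
$(\cE^{(s)},\cF^{(s)})$. For $u\in\cD$ and $x\in\R$,
\[
  u(x)^2\le\int_\R|uu'|\,dy\le\cA(u,u)+\int_\R u^2\,dy,
\]
so every nonempty set has capacity at least $1$. Thus ``quasi-everywhere'',
``quasi-continuous'' and ``quasi-support'' mean ``everywhere'', ``continuous''
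and ``support'', and every Radon measure is smooth. We always take continuous
versions of functions. Fix a Radon measure $\mu$ with support $F$. Two
continuous functions on $F$ that agree $\mu$-a.e.\ are then equal.

For $\varphi\in\cD_\e|_F$, the \emph{harmonic extension}
$h(x):=E^x[\varphi(X_{\sigma_F});\sigma_F<\infty]$, where $X$ is the process of
$(\cA,\cD)$ and $\sigma_F$ is the hitting time of $F$, satisfies
\begin{equation}\label{HARM}
  h\in\cD_\e,\qquad h|_F=\varphi,\qquad
  \cA(h,w)=0\ \text{ for all }w\in\cD_\e\text{ with }w|_F=0;
\end{equation}
see \cite[Theorem~4.6.5]{FOT}. The \emph{trace} of $(\cA,\cD)$ on $F$ is
\begin{equation}\label{DEF}
  \check{\cA}(\varphi,\varphi):=\cA(h,h),\qquad
  \check{\cD}:=\cD_\e|_F\cap L^2(F,\mu).
\end{equation}
It is a regular Dirichlet form on $L^2(F,\mu)$ with extended space
$\check{\cD}_\e=\cD_\e|_F$, and its process is the time change of $X$ by $\mu$;
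see \cite[Theorem~6.2.1]{FOT} and \cite[\S5.2]{CF}. This is also how the traces
are introduced in \cite{LY17}. We denote them by $(\check{\cE},\check{\cF})$ and
$(\check{\cE}^{(s)},\check{\cF}^{(s)})$.

The parts of a trace are named by the Beurling--Deny theorem
\cite[Theorem~3.2.1]{FOT}. It says that on $\check{\cD}\cap C_c(F)$ there is
exactly one representation
\[
  \check{\cA}(\varphi,\varphi)=\check{\cA}^{(c)}(\varphi,\varphi)
  +\frac12\int(\varphi(x)-\varphi(y))^2\,U(dx\,dy)+\int\varphi^2\,dk
\]
in which the \emph{jumping measure} $U$ is a symmetric Radon measure on
$F\times F$ off the diagonal, the \emph{killing measure} $k$ is a Radon measure
on $F$, and the symmetric form $\check{\cA}^{(c)}$ is \emph{strongly local}. The
last condition means that $\check{\cA}^{(c)}(\varphi,\psi)=0$ if $\psi$ is
constant near the support of $\varphi$.

For a function $\varphi$ on $F$, let $\varphi'(x)$ be the limit of
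$(\varphi(y)-\varphi(x))/(y-x)$ as $y\to x$ within $F$. Since $F$ has at most
countably many isolated points,
\begin{equation}\label{DER}
  (u|_F)'=u'\quad\text{a.e.\ on }F,\qquad u\in\cF_\e .
\end{equation}

\begin{theorem}[{Li and Ying \cite[Theorem~2.1]{LY17}}]\label{MAIN}
Assume \textup{\textbf{(H)}}, and let $\mu$ be any Radon measure with support
$F$.
\begin{itemize}
\item[(1)] On $L^2(F,\mu)$, the trace $(\check{\cE}^{(s)},\check{\cF}^{(s)})$ is
a proper regular Dirichlet subspace of $(\check{\cE},\check{\cF})$.
\item[(2)] For $\varphi\in\check{\cF}_\e$,
\begin{equation}\label{BIG}
  \check{\cE}(\varphi,\varphi)=\frac12\int_F\varphi'(x)^2\,dx
  +\frac12\sum_n\frac{(\varphi(b_n)-\varphi(a_n))^2}{d_n},
\end{equation}
and for $\varphi\in\check{\cF}^{(s)}_\e$,
\begin{equation}\label{SMALL}
  \check{\cE}^{(s)}(\varphi,\varphi)=\check{\cE}(\varphi,\varphi)
  =\frac12\sum_n\frac{(\varphi(b_n)-\varphi(a_n))^2}{d_n}.
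\end{equation}
Neither trace has killing, and both have the nonzero jumping measure
\[
  U=\sum_n\frac1{2d_n}\bigl(\delta_{(a_n,b_n)}+\delta_{(b_n,a_n)}\bigr).
\]
The strongly local part of $\check{\cE}$ is the first term of \eqref{BIG} and is
nonzero. That of $\check{\cE}^{(s)}$ is zero.
\end{itemize}
\end{theorem}

\begin{proof}
Let $(\cA,\cD)$ be either form, let $\varphi\in\check{\cD}_\e$, and let $h$ be
its harmonic extension. By Lemma~\ref{LEM} and \eqref{HARM}, $h\in\cF_\e$ and
$\int h'w'\,dx=0$ for all $w\in C_c^\infty(I_n)$. So $h'$ is a.e.\ constant on
each gap $I_n$. The constant is $(\varphi(b_n)-\varphi(a_n))/d_n$ on a bounded
gap, and it is $0$ on an unbounded gap because $h'\in L^2(\R)$. On $F$ we have
$h'=\varphi'$ a.e.\ by \eqref{DER}. Therefore
\begin{equation}\label{KEY}
  \check{\cA}(\varphi,\varphi)=\frac12\int_\R h'(x)^2\,dx
  =\frac12\int_F\varphi'(x)^2\,dx
  +\frac12\sum_n\frac{(\varphi(b_n)-\varphi(a_n))^2}{d_n}.
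\end{equation}

The right side does not depend on which form was chosen. By Lemma~\ref{LEM} and
\eqref{DER}, every $\varphi\in\check{\cF}^{(s)}_\e$ lies in $\check{\cF}_\e$ and
has $\varphi'=0$ a.e. This proves \eqref{BIG}, \eqref{SMALL} and the subspace
relation. Now take $u\in C_c^\infty(\R)$ with $u'=1$ on an interval that meets
$F$ in positive measure. Then $u|_F\in\check{\cF}\cap C_c(F)$, and the first
term of \eqref{BIG} is positive for this function. Hence
$u|_F\notin\check{\cF}^{(s)}$, and the subspace is proper.

It remains to see that \eqref{KEY} is the Beurling--Deny representation. The
first term is strongly local, since $\varphi'\psi'=0$ a.e.\ when $\psi$ is
constant near the support of $\varphi$. The second term equals
$\frac12\int(\varphi(x)-\varphi(y))^2\,U(dx\,dy)$. The measure $U$ is Radon off
the diagonal, because a bounded interval contains only finitely many gaps longer
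than a given $\delta>0$. It is nonzero, because the dense set $G$ has a gap
between any two points of $F$.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(1)] The proof makes no distinction between the recurrent and transient
cases, and it allows $F$ to have isolated points. It also shows that the two
harmonic extensions of $\varphi\in\check{\cF}^{(s)}_\e$ coincide, which is the
starting point in \cite{LY17}.
\item[(2)] Let $G$ be measure-dense but not necessarily open, with $m(F)>0$, and
let $K\supset F$ be closed. Lemma~\ref{LEM} holds with $C_c^\infty(K^c)$ in
place of $C_c^\infty(G)$. The same proof then gives \eqref{KEY} for both traces
on $K$, with $K$ and its gaps in place of $F$ and its gaps. The smaller trace is
again a proper regular Dirichlet subspace of the larger, and its strongly local
part is $\frac12\int_{K\cap G}\varphi'(x)^2\,dx$.
\end{itemize}
\end{remark}

\section{The orthogonal complement and its darning}\label{OC}

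We now recover Theorems~3.1--3.3 of \cite{LY17} by passing to derivatives. The
definitions and the darning map are taken from that paper. We regard $L^2(G)$
and $L^2(F)$, both with Lebesgue measure, as subspaces of $L^2(\R)$.

\subsection{The complement}

Put
\begin{align*}
  \cG^{(s)}&:=\{u\in\cF_\e:\ \cE(u,v)=0\text{ for all }v\in\cF^{(s)}_\e\},\\
  \check{\cG}^{(s)}&:=\{\varphi\in\check{\cF}_\e:\
  \check{\cE}(\varphi,\psi)=0\text{ for all }\psi\in\check{\cF}^{(s)}_\e\}.
\end{align*}
Here the behaviour at infinity does matter. We use the standard description of
the extended space of a linear diffusion \cite[Theorem~2.2.11]{CF}, which for
$ds=1_G\,dx$ reads
\begin{equation}\label{EXT}
  \cF^{(s)}_\e=\{v\in\cF_\e:\ v'\in L^2(G),\
  v(\pm\infty)=0\text{ whenever }|s(\pm\infty)|<\infty\}.
\end{equation}
The form $\cE^{(s)}$ is recurrent if both $s(\pm\infty)$ are infinite, and
transient otherwise.

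\begin{theorem}\label{ORTH}
The space $\cG^{(s)}$ consists of the $u\in\cF_\e$ for which $u'$ is a.e.\
constant on $G$. Restriction to $F$ is an energy-preserving bijection from
$\cG^{(s)}$ onto $\check{\cG}^{(s)}$, and
\[
  \cF_\e=\cF^{(s)}_\e+\cG^{(s)},\qquad
  \check{\cF}_\e=\check{\cF}^{(s)}_\e+\check{\cG}^{(s)}.
\]
Both decompositions are unique in the transient case, and unique up to a
constant in the recurrent case. If $m(G)=\infty$, then $u'=0$ a.e.\ on $G$ for
$u\in\cG^{(s)}$, and
$\check{\cE}(\varphi,\varphi)=\frac12\int_F\varphi'(x)^2\,dx$ for
$\varphi\in\check{\cG}^{(s)}$.
\end{theorem}

\begin{proof}
Let $V:=\{v':v\in\cF^{(s)}_\e\}$. By the Cauchy--Schwarz inequality, any
$g\in L^2(G)$ is integrable near an end of $\R$ at which $s$ is finite. So a
primitive of $g$ can always be made to satisfy one boundary condition in
\eqref{EXT}, and it can be made to satisfy two exactly when $\int g\,dx=0$.
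Hence $V=L^2(G)$ if $m(G)=\infty$, and $V=L^2(G)\ominus\R1_G$ otherwise. In both
cases $V$ is closed, and $V^\perp$ consists of the functions in $L^2(\R)$ that
are a.e.\ constant on $G$.

Since $u\in\cG^{(s)}$ means $u'\in V^\perp$, the first assertion follows.
Projecting $u'$ onto $V$ gives the decomposition of $u\in\cF_\e$. The two
summands meet in the constants that belong to $\cF^{(s)}_\e$, so \eqref{EXT}
gives the uniqueness statement.

Let $\varphi\in\check{\cF}_\e$ have Brownian harmonic extension $h$. By
\eqref{HARM} and \eqref{DEF}, $\check{\cE}(\varphi,v|_F)=\cE(h,v)$ for all
$v\in\cF_\e$. Thus $\varphi\in\check{\cG}^{(s)}$ if and only if $h\in\cG^{(s)}$.
Moreover, every $u\in\cG^{(s)}$ is affine on bounded gaps and constant on
unbounded ones, so it is the harmonic extension of $u|_F$. This gives the
bijection, and the second decomposition follows by restriction. A function in
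$\check{\cF}^{(s)}_\e\cap\check{\cG}^{(s)}$ has zero energy, so its
$\cE^{(s)}$-harmonic extension is a constant in $\cF^{(s)}_\e$, and uniqueness
follows as before. Finally, if $m(G)=\infty$, a square-integrable constant on
$G$ is zero, so the sum in \eqref{BIG} vanishes on $\check{\cG}^{(s)}$.
\end{proof}

\subsection{Darning}

As in \cite[\S3.2]{LY17}, assume from now on that $m(G)=\infty$ and that $F$ is
the support of $1_F\,dx$. The latter is arranged by removing a null set from
$F$, which does not change $s$. Let $r_-:=\inf F$, $r_+:=\sup F$ and
$I:=(r_-,r_+)$. Fix $z\in I$ and put
\[
  j(x):=\int_z^x1_F\,dy,\qquad I^*:=(j(r_-),j(r_+)),\qquad
  m^*:=m|_I\circ j^{-1}.
\]
By the support assumption, $j$ maps $I$ onto $I^*$. The preimage of
$[\alpha,\beta]\subset I^*$ is a compact subinterval of $I$ that meets $F$ in
measure $\beta-\alpha$. Hence $j$ carries $1_F\,dx$ to Lebesgue measure on
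$I^*$, and $m^*$ is a Radon measure with full support.

Let $H^1_{0,\e}(I^*)$ be the space of locally absolutely continuous $f$ on $I^*$
that have $f'\in L^2(I^*)$ and tend to $0$ at each finite endpoint. It is the
extended Dirichlet space of absorbing Brownian motion on $I^*$. The time change
of that process by $m^*$ has the regular, strongly local Dirichlet form
\[
  \cE^*(f,f):=\frac12\int_{I^*}f'(x)^2\,dx,\qquad
  \cD^*:=H^1_{0,\e}(I^*)\cap L^2(I^*,m^*);
\]
see \cite{Fu10} and \cite[Theorem~6.2.1]{FOT}. We compare it with
\begin{align*}
  \cG^{(s)}_0&:=\cG^{(s)}\cap L^2(\R)=\{u\in H^1(\R):\ u'\in L^2(F)\},\\
  \check{\cG}^{(s)}_0&:=\{\varphi\in\check{\cG}^{(s)}\cap L^2(F,\mu):\
  \varphi(r_\pm)=0\text{ whenever }|r_\pm|<\infty\},
\end{align*}
where now $\mu:=1_F\,dx+\sum_n\frac{d_n}2(\delta_{a_n}+\delta_{b_n})$. Members
of $\cG^{(s)}_0$ vanish outside $I$, and we identify them with functions on $I$.

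\begin{theorem}\label{DARN}
The maps $f\mapsto f\circ j$ and $u\mapsto u|_F$ are linear bijections
\[
  \cD^*\longrightarrow\cG^{(s)}_0\longrightarrow\check{\cG}^{(s)}_0
\]
that preserve products, supremum norms, $L^2$-norms and energies. Thus the form
$(\cE^*,\cD^*)$ of the time-changed absorbing Brownian motion is a regular
representation, in the sense of Fukushima \cite{Fu71}, of both
$(\cE,\cG^{(s)}_0)$ and $(\check{\cE},\check{\cG}^{(s)}_0)$.
\end{theorem}

\begin{proof}
Since $j$ carries $1_F\,dx$ to Lebesgue measure, $Tg:=(g\circ j)1_F$ is an
isometry from $L^2(I^*)$ into $L^2(F)$, and
\[
  \int_{j(x)}^{j(y)}g\,dt=\int_x^yTg\,dt,\qquad x,y\in I.
\]
It is onto, because its range is closed and contains
$T1_{(j(x),j(y))}=1_{F\cap(x,y)}$ for all $x<y$ in $I$. Taking primitives, we
see that $f\mapsto u=f\circ j$ is an energy-preserving bijection between the
locally absolutely continuous $f$ on $I^*$ with $f'\in L^2(I^*)$ and the locally
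absolutely continuous $u$ on $I$ with $u'\in L^2(F)$. It preserves products and
supremum norms, and it preserves $L^2$-norms by the definition of $m^*$.

The boundary conditions also correspond. If $u\in\cG^{(s)}_0$, then $u$ tends to
$0$ at both ends of $I$, so $f\in\cD^*$. If $f\in\cD^*$ and $r_\pm$ is finite,
then $j(r_\pm)$ is finite, so $u$ tends to $0$ at $r_\pm$. The extension of $u$
by zero therefore lies in $\cG^{(s)}_0$.

For the second map, apply Theorem~\ref{ORTH}. Every $u\in\cG^{(s)}$ is constant
on the closure of each gap, so $\sup_F|u|=\sup_\R|u|$ and
$\int_Fu^2\,d\mu=\int_Iu^2\,dx$. Such a function belongs to $L^2(\R)$ exactly
when this integral is finite and $u$ vanishes at each finite $r_\pm$.
\end{proof}

\begin{remark}
The condition $\varphi(r_\pm)=0$ is not written in the definition of
$\check{\cG}^{(s)}_0$ in \S3.3 of the arXiv version of \cite{LY17}. It is void
if $F$ is unbounded in both directions, but it cannot be dropped in general. If
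$F$ is compact, then the constant $1$ lies in
$\check{\cG}^{(s)}\cap L^2(F,\mu)$ and has zero energy, whereas no nonzero
member of $\cD^*$ has zero energy.
\end{remark}

\end{document}
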